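# Fitting Robinson dissimilarities by quicksort: a short proof with factor 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chepoi and Seston gave a factor 16 approximation algorithm, running in time $O(n^6\log n)$, for finding the Robinsonian dissimilarity closest to a given one in the $\ell_\infty$ norm. We give a short, self-contained proof of their theorem, with factor 5 and running time $O(n^3\log n)$. The algorithm relaxes the unknown order to a tournament, finds the tournament by graph search, and applies quicksort to it.

## 1. Introduction

Let $X$ be a set of $n$ points. A *dissimilarity* on $X$ is a symmetric function $d:X^2\to\mathbb R_{\ge0}$ with $d(x,x)=0$. No triangle inequality is assumed. For $\varepsilon\ge0$, a total order $\preceq$ on $X$ is *$\varepsilon$-compatible* with $d$ if

$$
x\preceq u\preceq v\preceq y\quad\Longrightarrow\quad d(u,v)\le d(x,y)+2\varepsilon .
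$$

A dissimilarity is *Robinsonian* if it has a $0$-compatible order. The $\ell_\infty$-fitting problem asks for a Robinsonian $R$ that minimizes $\|d-R\|_\infty=\max_{x,y}|d(x,y)-R(x,y)|$. Let $\varepsilon^*$ denote the optimal value.

**Previous results.** Robinsonian dissimilarities can be recognized in time $O(n^2)$ (Préa and Fortin [10]), but the fitting problem is NP-hard (Chepoi, Fichet and Seston [2]). Chepoi and Seston [3, 4] gave an algorithm that, for a given $\varepsilon$, either correctly reports that no $\varepsilon$-compatible order exists or returns a $16\varepsilon$-compatible order. This yields a factor 16 approximation in time $O(n^6\log n)$. To my knowledge, no better factor or simpler proof has appeared since.

**What is new.** We prove the following stronger form of their theorem. Running times count arithmetic operations and comparisons.

> **Theorem.** Let $d$ be a dissimilarity on $n$ points.
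>
> **(a)** Given $\varepsilon\ge0$, a deterministic $O(n^3)$-time algorithm either correctly reports that $d$ has no $\varepsilon$-compatible order or returns a $5\varepsilon$-compatible order.
>
> **(b)** A Robinsonian dissimilarity $R$ with $\|d-R\|_\infty\le5\varepsilon^*$ can be computed deterministically in time $O(n^3\log n)$.

The main contribution is the simplicity of the proof. The argument of [3, 4] builds a canonical partial order and distributes points among the holes of a maximal chain. It groups them into blocks, cells and clusters, and classifies the cycles of auxiliary digraphs in order to split these digraphs by 2-SAT. It then recurses on the cells and bounds the error by a case analysis.

Our proof needs none of these structures and uses no outside result. It rests on three observations.

1. Once transitivity is dropped, the compatibility constraints on triples are equalities between Boolean variables.
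2. In a tournament satisfying these constraints, adding to a set a point that lies between two of its members increases its diameter by at most $2\varepsilon$.
3. In a quicksort order of any tournament, any two points of an interval can be reached from its endpoints by at most five such additions.

**Credit for ideas.** The notion of $\varepsilon$-compatibility and the routine passage from (a) to (b) are from [3]. For $\varepsilon=0$, the bad triples used below are those of the "avoidance" relation of Laurent, Seminaroti and Tanigawa [7, 8]. Solving local orientation constraints first and restoring transitivity afterwards is classical for comparability graphs and proper interval graphs (Ghouila-Houri [5], Hell and Huang [6]). Pivoting in tournaments was used for ranking by Ailon, Charikar and Newman [1], and for modular decomposition by McConnell and de Montgolfier [9].

## 2. The algorithm

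A *tournament* on $X$ contains exactly one of the arcs $a\to b$ and $b\to a$ for each pair of distinct points $a,b$. Call it *$\varepsilon$-good* if

$$
a\to b\to c\quad\Longrightarrow\quad \max\{d(a,b),\,d(b,c)\}\le d(a,c)+2\varepsilon. \tag{1}
$$

Condition (1) is required whatever the direction of the arc between $a$ and $c$. Every $\varepsilon$-compatible order gives an $\varepsilon$-good tournament, by putting $a\to b$ when $a\prec b$.

*Quicksort* orders a set $S$ of vertices of a tournament as follows. If $S$ is empty, it outputs nothing. Otherwise it picks any $p\in S$ and outputs

$$
\mathrm{Quicksort}(\{s\in S:s\to p\}),\quad p,\quad \mathrm{Quicksort}(\{s\in S:p\to s\}).
$$

This takes time $O(n^2)$, however the points $p$ are chosen.

> **Algorithm.** Find an $\varepsilon$-good tournament. If there is none, report that no $\varepsilon$-compatible order exists. Otherwise return $\mathrm{Quicksort}(X)$.

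## 3. Proof of part (a)

**Lemma 1.** *In time $O(n^3)$ one can find an $\varepsilon$-good tournament or decide that none exists.*

*Proof.* For distinct $a,b$, let the Boolean variable $t_{ab}$ mean $a\to b$. Tournaments are the assignments with $t_{ab}\ne t_{ba}$ for all distinct $a,b$.

Call a triple $(a,b,c)$ of distinct points *bad* if the inequality in (1) fails. In that case $(c,b,a)$ is also bad. Excluding both $a\to b\to c$ and $c\to b\to a$ says exactly that $t_{ab}=t_{cb}$. So the $\varepsilon$-good tournaments are the solutions of

$$
t_{ab}\ne t_{ba}\quad(a\ne b),\qquad\qquad t_{ab}=t_{cb}\quad((a,b,c)\text{ bad}).
$$

Regard these $O(n^3)$ constraints as the edges of a graph on the variables. In each connected component, set one variable arbitrarily, propagate the forced values, and check all edges. The initial choice does not matter, because complementing all values in a component preserves its constraints. ∎

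For nonempty $A\subseteq X$, write $\operatorname{diam}A=\max_{a,a'\in A}d(a,a')$.

**Lemma 2.** *In an $\varepsilon$-good tournament, if $a,c\in A$ and $a\to b\to c$, then*

$$\operatorname{diam}(A\cup\{b\})\le\operatorname{diam}A+2\varepsilon .$$

*Proof.* Let $w\in A\setminus\{b\}$. If $w\to b$, then $w\to b\to c$, so (1) gives $d(w,b)\le d(w,c)+2\varepsilon$. Otherwise $a\to b\to w$, so (1) gives $d(b,w)\le d(a,w)+2\varepsilon$. In both cases $d(w,b)\le\operatorname{diam}A+2\varepsilon$. ∎

**Lemma 3.** *Every quicksort order $\preceq$ of an $\varepsilon$-good tournament is $5\varepsilon$-compatible.*

*Proof.* For $x\preceq y$, write $[x,y]=\{z:x\preceq z\preceq y\}$. Every such interval $I$ has a *pivot*, meaning a point $p\in I$ such that, for all $z\in I$,

$$
z\prec p\ \Longrightarrow\ z\to p,\qquad\qquad p\prec z\ \Longrightarrow\ p\to z .
$$

Indeed, consider the deepest recursive call whose set $S$ contains $I$. The point $p$ picked in that call belongs to $I$, since otherwise $I$ would lie on one side of $p$ and hence in a deeper call. This $p$ is a pivot of $I$.

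Now let $x\preceq u\preceq v\preceq y$. Start with $A=\{x,y\}$, whose diameter is $d(x,y)$. A *step* adds to $A$ a point $b$ such that $a\to b\to c$ for some $a,c\in A$. We show that at most five steps put both $u$ and $v$ in $A$.

Let $p$ be a pivot of $[x,y]$. Either $p\in\{x,y\}$ or $x\to p\to y$, so at most one step puts $p$ in $A$. After that, any $z\in[x,y]\setminus\{x,p,y\}$ can be added in at most two steps, by adding first a point $q$ and then $z$:

- If $p\prec z$, let $q$ be a pivot of $[z,y]$. Both $q$ and $z$ come after $p$ in $[x,y]$, so $p\to q$ and $p\to z$. Hence
$$
\bigl(q=y\ \text{ or }\ p\to q\to y\bigr)\qquad\text{and}\qquad\bigl(z=q\ \text{ or }\ p\to z\to q\bigr).
$$

- If $z\prec p$, let $q$ be a pivot of $[x,z]$. Symmetrically,
$$
\bigl(q=x\ \text{ or }\ x\to q\to p\bigr)\qquad\text{and}\qquad\bigl(z=q\ \text{ or }\ q\to z\to p\bigr).
$$

Thus $u,v\in A$ after at most $1+2+2=5$ steps. By Lemma 2,

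$$
d(u,v)\le\operatorname{diam}A\le d(x,y)+5\cdot2\varepsilon ,
$$

which is $5\varepsilon$-compatibility. ∎

Part (a) follows. A negative answer is correct because an $\varepsilon$-compatible order would give an $\varepsilon$-good tournament. A returned order is $5\varepsilon$-compatible by Lemma 3, and the running time is $O(n^3)$ by Lemma 1.

## 4. Proof of part (b)

**Choosing $\varepsilon$.** Let

$$E=\{\tfrac12|d(a,b)-d(a,c)|:a,b,c\in X\}.$$

This set contains $0$ and has at most $n^3$ elements. A triple $(a,b,c)$ is bad exactly when

$$\varepsilon<\tfrac12\bigl(\max\{d(a,b),d(b,c)\}-d(a,c)\bigr),$$

and this threshold belongs to $E$ whenever it is positive. So, as $\varepsilon$ increases from $0$, the set of bad triples shrinks, changes only on reaching an element of $E$, and is empty at $\max E$.

Hence there is a least $\varepsilon_0\ge0$ for which an $\varepsilon_0$-good tournament exists, and $\varepsilon_0\in E$. Sorting $E$ and running binary search with Lemma 1 finds $\varepsilon_0$ and such a tournament in time $O(n^3\log n)$.

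**Comparing with the optimum.** Let $R'$ be any Robinsonian dissimilarity, and put $\varepsilon=\|d-R'\|_\infty$. In an order that is $0$-compatible with $R'$, the relation $x\preceq u\preceq v\preceq y$ implies

$$
d(u,v)\le R'(u,v)+\varepsilon\le R'(x,y)+\varepsilon\le d(x,y)+2\varepsilon .
$$

This order is therefore $\varepsilon$-compatible with $d$ and gives an $\varepsilon$-good tournament. Thus $\varepsilon_0\le\varepsilon$. Since $R'$ was arbitrary, $\varepsilon_0\le\varepsilon^*$.

**Constructing $R$.** Put $\eta=5\varepsilon_0$, and let $\preceq$ be a quicksort order of the $\varepsilon_0$-good tournament. By Lemma 3,

$$
d(x,y)\le\operatorname{diam}[x,y]\le d(x,y)+2\eta\qquad(x\preceq y). \tag{2}
$$

For $x\preceq y$, define

$$
R(x,y)=R(y,x)=\max\{0,\ \operatorname{diam}[x,y]-\eta\}.
$$

Then $R$ is a dissimilarity. It is Robinsonian because the diameter of an interval is at least that of any subinterval. By (2) and $d\ge0$, we have $d(x,y)-\eta\le R(x,y)\le d(x,y)+\eta$. Hence

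$$\|d-R\|_\infty\le\eta=5\varepsilon_0\le5\varepsilon^*.$$

Finally, write the order as $x_1\prec\dots\prec x_n$. All interval diameters, and thus $R$, are computed in time $O(n^2)$ from

$$
\operatorname{diam}[x_i,x_j]=\max\{d(x_i,x_j),\ \operatorname{diam}[x_{i+1},x_j],\ \operatorname{diam}[x_i,x_{j-1}]\}\qquad(i<j).
$$

This completes the proof of the Theorem. ∎
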